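# A short proof of the Hitchin–Kobayashi correspondence for polystable pairs on a Riemann surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** García-Prada, Gothen and Mundet i Riera proved that a twisted principal pair on a compact Riemann surface solves the Hermite–Einstein equation if and only if it is polystable. We give a short proof that uses only textbook analysis and Lie theory. The stable case is not assumed, and the structure group is never changed. The key observation is that solutions of the perturbed equation are automatically orthogonal to the infinitesimal automorphisms supplied by polystability, whereas a blow-up limit of such solutions cannot be.

## 1. The theorem

Let $X$ be a compact connected Riemann surface with area form $\omega$, and let $\Lambda(f\omega)=f$. Functions are integrated against $\omega$.

Let $H\subset U(N)$ be a compact connected Lie group with complexification $G\subset GL(N,\mathbb C)$. Fix any invariant symmetric complex-bilinear form $\langle\,,\rangle$ on $\mathfrak g$ that is positive definite on $i\mathfrak h$. The Hermitian product $(\xi,\eta)=\langle\xi,\eta^*\rangle$ makes $\mathfrak g$ a unitary representation of $H$. Fix also a unitary representation $B$ of $H$, a Hermitian holomorphic line bundle $L$, and a central element $\alpha\in i\mathfrak h$. We write $g\cdot v$ and $\xi\cdot v$ for the actions of $G$ and $\mathfrak g$ in any representation, including the adjoint one.

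A *pair* $(E,\varphi)$ is a holomorphic principal $G$-bundle $E$ with a holomorphic section $\varphi$ of $E(B)\otimes L$.

### The equation

A *metric* $h$ is a smooth reduction $E_h\subset E$ to $H$. It determines Hermitian metrics on the associated bundles and a Chern connection $\nabla=\partial_h+\bar\partial$ with curvature $F_h$. Sections of $E_h(i\mathfrak h)\subset E(\mathfrak g)$ are called *$h$-Hermitian*. Define $h$-Hermitian sections $\nu_h$ and $m(h)$ by

$$
\langle\nu_h,\xi\rangle=\tfrac12(\xi\cdot\varphi,\varphi)_h\quad(\xi\in E(\mathfrak g)),\qquad m(h)=i\Lambda F_h+\nu_h-\alpha .
$$

In the notation of [GGM], $\nu_h=i\mu_h(\varphi)$. Thus $m(h)=0$ is the Hermite–Einstein equation $\Lambda F_h+\mu_h(\varphi)=-i\alpha$.

### Stability

An element $\gamma\in i\mathfrak h$ acts on $\mathfrak g$ and $B$ with real eigenvalues. Write $\mathfrak g^{<0}$, $B^{\le0}$, $B^0$, etc., for the corresponding sums of eigenspaces. Let $P_\gamma\subset G$ be the parabolic subgroup with Lie algebra $\mathfrak g^{\le0}$. Let $Z_\gamma$ and $H_\gamma$ be the centralizers of $\gamma$ in $G$ and $H$. We use the standard facts

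$$
P_\gamma=Z_\gamma\ltimes\exp\mathfrak g^{<0},\qquad Z_\gamma=H_\gamma^{\mathbb C},\qquad G/P_\gamma=H/H_\gamma .
$$

The linear form $\langle\gamma,\cdot\rangle$ vanishes on all nonzero eigenspaces of $\operatorname{ad}\gamma$, so its restriction to $\mathfrak g^{\le0}$ is $P_\gamma$-invariant.

A *flag* $\sigma$ of type $\gamma$ is a smooth reduction $E_\sigma\subset E$ to $P_\gamma$. Its *weight* is

$$
\delta(\sigma)=\frac1{2\pi}\int_X\langle\gamma,\,i\Lambda F-\alpha\rangle ,
$$

where $F$ is the curvature of any connection on $E_\sigma$. The choice does not matter, by the invariance just noted. We say that:

- $\sigma$ is *admissible* if $E_\sigma$ is holomorphic and $\varphi$ takes values in $E_\sigma(B^{\le0})\otimes L$;
- $\sigma$ *splits* if there is a holomorphic reduction $E'$ of $E$ to $Z_\gamma$, contained in $E_\sigma$, such that $\varphi$ takes values in $E'(B^0)\otimes L$.

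Let $\mathfrak z_0$ be the space of central elements of $i\mathfrak h$ that act trivially on $B$. The pair is:

- *$\alpha$-semistable* if $\delta(\sigma)\ge0$ for every admissible flag;
- *$\alpha$-polystable* if it is $\alpha$-semistable and every admissible flag of weight zero splits;
- *$\alpha$-stable* if it is $\alpha$-semistable and every admissible flag of weight zero has type in $\mathfrak z_0$.

Flags of type in $\mathfrak z_0$ split trivially, so stable pairs are polystable.

**Theorem** ([GGM, Theorem 2.24]).

1. *The equation $m(h)=0$ has a solution if and only if $(E,\varphi)$ is $\alpha$-polystable.*
2. *Any two solutions differ by an automorphism of $(E,\varphi)$. If the pair is $\alpha$-stable, the solution is unique up to a constant factor in $\exp\mathfrak z_0$.*

### Comparison with the original statement

The definitions in [GGM] use a parabolic subgroup $P$ and an antidominant character $\chi=\langle\gamma,\cdot\rangle$. For the standard parabolic attached to a set $A$ of simple roots, antidominance means that the roots in $A$ are $\le0$ on $\gamma$ and the other simple roots vanish on $\gamma$. Hence $P\subset P_\gamma$, with equality exactly when $\chi$ is strictly antidominant. Every $\gamma$ arises this way up to conjugacy.

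Enlarging $P$ to $P_\gamma$ changes neither the degree nor the condition on $\varphi$. With the normalization $\int_X\omega=2\pi$, which is implicit in [GGM], we have $\delta(\sigma)=\deg(E)(\sigma,\chi)-\langle\alpha,\chi\rangle$. So the stability notions agree.

Uniqueness in [GGM] must also be read modulo $\exp\mathfrak z_0$, since these constants do not change $m(h)$. For vector bundles this is the usual freedom to rescale the metric.

## 2. Earlier proofs and what is new

The theorem extends results of Narasimhan–Seshadri, Ramanathan, Hitchin [Hi] and Simpson [Si]. The stable case for principal pairs is due to Banfield [Ba], Mundet i Riera [Mu], and Bradlow, García-Prada and Mundet i Riera [BGM]. I know three treatments of the polystable case.

- [GGM] analyses infinitesimal automorphisms through the Jordan decomposition and the Jacobson–Morozov theorem. It then constructs a Jordan–Hölder reduction to a simple stable pair, and quotes [BGM] for the existence of a solution.
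- Lübke and Teleman [LT2] prove a more general correspondence on Hermitian manifolds. Their strategy is to pass to a subgroup and then run the continuity method of Uhlenbeck and Yau [UY]. They rely on the Uhlenbeck–Yau regularity theorem for weakly holomorphic subbundles (see also [Po]).
- Trautwein [Tr] avoids the Jordan–Hölder reduction, under additional hypotheses on the target. He uses long-time existence and convergence of the Yang–Mills–Higgs flow, the latter through a Łojasiewicz inequality.

The more recent proofs in [JMS] and [WYY] concern stable vector bundles.

What is new here is the proof. Its outline is that of [UY]: solve $m(he^s)+\varepsilon s=0$ and let $\varepsilon\to0$. There are three simplifications.

1. **Polystability gives the a priori estimate directly** (Proposition 4). A short orthogonality argument replaces the whole reduction to the stable case. No simplicity hypothesis, induction on the group, or structure theory of automorphisms is needed. I have not found this argument in the literature.
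2. **The regularity of weak subbundles is proved on the spot**, by one Neumann series (Lemma 3).
3. **The higher estimates are linear** (Section 7). On a curve the equation prescribes $\bar\partial$ of the connection form, so no nonlinear gradient estimate is needed.

The proof uses no Donaldson functional, heat flow or Uhlenbeck compactness.

Several ideas are borrowed. Normalizing $s$ and taking a weak limit is Simpson's device [Si]. The quantity $w_h$ below is the maximal weight of [Mu]. The choice of starting metric comes from [LT1]. The integral equation in Lemma 3 is classical [Ve]. The conserved quantity (2) is an invariant of Futaki type. Its use here has precedents in the determinant normalization of [UY] and in the orthogonality condition of Bando and Mabuchi [BM].

### Analytic tools

Besides Rellich's theorem, Weyl's lemma and the implicit function theorem, we use four standard linear facts. Here $\Delta=2i\Lambda\bar\partial\partial$ is the nonnegative Laplacian on functions.

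**(A1)** For smooth $f\ge0$ on $X$, $\ \sup f\le C\big(\int_X f+\sup\Delta f\big)$. This is Green's formula, with the Green function normalized to be nonnegative.

**(A2)** On the unit disc, the Cauchy transform is a bounded right inverse $\mathcal C:L^{4/3}\to W^{1,4/3}\subset L^4$ of $\partial_{\bar z}$.

**(A3)** Let $\theta$ be a $C^1$ section of a holomorphic vector bundle on $X$, and let $r\ge0$. If $\bar\partial\theta\in C^r$, then $\theta\in C^r$ and
$$\|\theta\|_{C^r}\le C_r\big(\|\bar\partial\theta\|_{C^r}+\|\theta\|_{L^2}\big).$$
Indeed, $\theta$ is locally a holomorphic function plus the convolution of a cut-off of $\partial_{\bar z}\theta$ with $1/(\pi z)$.

**(A4)** An operator of the form $\nabla^*\nabla+$ (lower-order terms), with smooth coefficients, is Fredholm of index zero from $C^{2,1/2}$ to $C^{0,1/2}$.

## 3. The variation formula

Given a metric $h$, every metric is $he^s$ for a unique $h$-Hermitian section $s$. This denotes the reduction $e^{-s/2}E_h$, so on associated bundles $(v,v')_{he^s}=(e^s\cdot v,v')_h$. With $k=e^s$ we have the usual formulas

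$$
\partial_{hk}=k^{-1}\circ\partial_h\circ k,\qquad F_{hk}=F_h+\bar\partial(k^{-1}\partial_hk).
$$

For a section $\xi$ of $E(\mathfrak g)$, put

$$
D\xi=\Big(\bar\partial\xi,\ \tfrac1{\sqrt2}\,\xi\cdot\varphi\Big).
$$

The kernel of $D$ consists of the infinitesimal automorphisms of the pair. Neither $D$ nor $\langle\,,\rangle$ depends on a metric. Forms are normed so that $|d\bar z|^2=i\Lambda(dz\wedge d\bar z)$.

**Lemma 1.** *Let $h_t=hk_t$ be a path of metrics. Put $\eta=k_t^{-1}\dot k_t$, which is $h_t$-Hermitian, and $\dot m=\frac d{dt}m(h_t)$. For every section $\xi$ of $E(\mathfrak g)$,*

$$
\langle\dot m,\xi\rangle=i\Lambda\,d\langle\partial_{h_t}\eta,\xi\rangle+(D\xi,D\eta)_{h_t}. \tag{1}
$$

*Proof.* Differentiating the formulas above and the definition of $\nu$ gives
$$\dot F=\bar\partial\partial_{h_t}\eta,\qquad \langle\dot\nu,\xi\rangle=\tfrac12(\xi\cdot\varphi,\eta\cdot\varphi)_{h_t}.$$
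Since $\partial_{h_t}\eta$ is the $h_t$-adjoint of $\bar\partial\eta$, the Leibniz rule gives
$$\langle i\Lambda\bar\partial\partial_{h_t}\eta,\xi\rangle=i\Lambda\bar\partial\langle\partial_{h_t}\eta,\xi\rangle+(\bar\partial\xi,\bar\partial\eta)_{h_t}.$$
On a curve, $\bar\partial=d$ on $(1,0)$-forms. ∎

We record two consequences. First, integrating (1) shows that

$$
\text{if } D\xi=0,\text{ then }\int_X\langle m(h),\xi\rangle\text{ does not depend on }h. \tag{2}
$$

Second, let $u$ be $h$-Hermitian, and take $h_t=he^{tu}$ and $\xi=\eta=u$. Since $\langle\partial_{h_t}u,u\rangle=\frac12\partial|u|^2$, integration in $t$ gives

$$
\langle m(he^{Tu}),u\rangle=\langle m(h),u\rangle+\frac T4\Delta|u|^2+\int_0^T|e^{tu/2}\cdot Du|^2\,dt. \tag{3}
$$

Here and below, unmarked norms refer to $h$, and $\|\cdot\|$ is the $L^2$ norm. For an $h$-Hermitian section $u\in W^{1,2}\cap L^\infty$, define

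$$
w_h(u)=\int_X\langle m(h),u\rangle+\int_0^\infty\|e^{tu/2}\cdot Du\|^2\,dt\ \in\ \mathbb R\cup\{+\infty\}.
$$

## 4. Flags and sections of finite weight

Let $\sigma$ be a flag of type $\gamma$ and $h$ a metric. Since $G/P_\gamma=H/H_\gamma$, the intersection $E_h\cap E_\sigma$ is a principal $H_\gamma$-bundle. Let $u_{\sigma,h}$ be the $h$-Hermitian section that equals $\gamma$ in the frames of this bundle. Conversely, every smooth $h$-Hermitian section that is pointwise $H$-conjugate to $\gamma$ arises in this way.

Let $h'$ be another metric. In a frame of $E_h\cap E_\sigma$ we have $u_{\sigma,h'}=p\cdot\gamma$ for some $p\in P_\gamma$. The $P_\gamma$-invariance of $\langle\gamma,\cdot\rangle$ therefore gives the pointwise identity

$$
\langle u_{\sigma,h},u_{\sigma,h'}\rangle=|\gamma|^2 . \tag{4}
$$

**Lemma 2.** *Let $\sigma$ be a flag and $h$ a metric.*

*(a) $w_h(u_{\sigma,h})$ is finite if and only if $\sigma$ is admissible, and it then equals $2\pi\delta(\sigma)$.*

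*(b) $\sigma$ splits if and only if $Du_{\sigma,h'}=0$ for some metric $h'$.*

*Proof.* (a) Write $u=u_{\sigma,h}$ and work in a local smooth frame of $E_h\cap E_\sigma$. Then $u=\gamma$, and the Chern connection is $d+A$ with $A=a-a^*$ and $a=b\,d\bar z$. Put $v=(-a,\varphi/\sqrt2)$, and decompose $v=\sum_\lambda v_\lambda$ with $\gamma\cdot v_\lambda=\lambda v_\lambda$. Then $Du=\gamma\cdot v$, so

$$
\int_0^\infty|e^{tu/2}\cdot Du|^2dt=\sum_{\lambda\ne0}\int_0^\infty\lambda^2e^{t\lambda}|v_\lambda|^2\,dt .
$$

This is finite exactly when $v_\lambda=0$ for all $\lambda>0$, and it then equals $-(\gamma\cdot v,v)$. The reduction $E_\sigma$ is holomorphic exactly when $a$ takes values in $\mathfrak g^{\le0}$. Hence $w_h(u)$ is finite if and only if $\sigma$ is admissible.

The $\mathfrak g^0$-component of $A$ is a connection on $E_h\cap E_\sigma$, and so induces one on $E_\sigma$. Its curvature $F^0$ satisfies $\langle\gamma,F^0\rangle=d\langle\gamma,A\rangle$. Also
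$$F_h=dA+[b,b^*]\,dz\wedge d\bar z,\qquad \langle\gamma,[b,b^*]\rangle=(\gamma\cdot b,b).$$
It follows that

$$
\langle m(h),u\rangle=\langle\gamma,i\Lambda F^0-\alpha\rangle+(\gamma\cdot v,v).
$$

For admissible $\sigma$, the two terms $(\gamma\cdot v,v)$ cancel in $w_h(u)$, leaving $2\pi\delta(\sigma)$.

(b) Suppose $Du_{\sigma,h'}=0$, and use the notation above for $h'$. Then $\gamma\cdot v=0$, so $a$ takes values in $\mathfrak g^0$ and $\varphi$ in $B^0\otimes L$. Thus $E'=(E_{h'}\cap E_\sigma)Z_\gamma$ is holomorphic and splits $\sigma$.

Conversely, suppose $E'$ splits $\sigma$. Reduce $E'$ smoothly to the maximal compact subgroup $H_\gamma$, and let $h'$ be the induced metric on $E$. Then $u_{\sigma,h'}=\gamma$ in every frame of $E'$, including the holomorphic ones. Hence $Du_{\sigma,h'}=0$. ∎

**Lemma 3.** *Let $u\in W^{1,2}\cap L^\infty$ be $h$-Hermitian, with $w_h(u)<\infty$. Then $u=u_{\sigma,h}$ almost everywhere, for some admissible flag $\sigma$.*

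*Proof.* At almost every point, $\int_0^\infty|e^{tu/2}\cdot\bar\partial u|^2dt$ is finite. So $\bar\partial u$ lies in the sum of the negative eigenspaces of $\operatorname{ad}u$. Regard $u$ as an endomorphism of $V=E(\mathbb C^N)$. Then $\bar\partial u$ maps each eigenspace of $u$ into the sum of those with strictly smaller eigenvalue. Therefore
$$\bar\partial\operatorname{tr}u^n=n\operatorname{tr}(u^{n-1}\bar\partial u)=0\qquad(n\ge1),$$
and the eigenvalues of $u$, with their multiplicities, are constant.

Fix an eigenvalue $c$. Let $\Pi$ be the orthogonal projection onto the sum of the eigenspaces with eigenvalue $\le c$, and let $r$ be its rank. It is a polynomial in $u$ with constant coefficients. So $\Pi\in W^{1,2}\cap L^\infty$, and by the Leibniz rule $\bar\partial\Pi$ preserves $\operatorname{im}\Pi$. Differentiating $\Pi^2=\Pi$ now gives $(\bar\partial\Pi)\Pi=\Pi(\bar\partial\Pi)\Pi=0$, and hence

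$$
\bar\partial\Pi=\Pi\,\bar\partial\Pi .
$$

We show that $\Pi$ is smooth near any given point. Trivialize $V$ holomorphically there, rescale a small coordinate disc centred at the point to the unit disc, and put $\beta=\partial_{\bar z}\Pi$. The norm $\|\beta\|_{L^2}$ is invariant under rescaling, so we may make it as small as we like.

By (A2) and Hölder's inequality, $g\mapsto\mathcal C(\beta g)$ then has small norm on matrix-valued $L^4$ functions. A Neumann series solves
$$g=1-\mathcal C(\beta g),$$
with $g\in W^{1,4/3}$ and $\|g-1\|_{L^4}$ small. In particular, $g$ is invertible on a set of positive measure. Moreover

$$
\partial_{\bar z}(\Pi g)=\beta g-\Pi\beta g=0,
$$

where the product rule is valid because both terms lie in $L^{4/3}$. By Weyl's lemma, $\Pi g$ is holomorphic.

The matrix $\Pi g$ has rank $r$ on a set of positive measure. So some $r$ of its columns have a wedge product that is not identically zero, and these columns span $\operatorname{im}\Pi$ almost everywhere. Divide the wedge product by the largest possible power of $z$. The result gives the Plücker coordinates of a holomorphic subbundle near $0$, equal to $\operatorname{im}\Pi$ almost everywhere. Hence $\Pi$ is smooth after modification on a null set.

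The section $u$ is a linear combination of these projections, so it is smooth too. Only finitely many $H$-orbits in $i\mathfrak h$ have given eigenvalues: each orbit meets $i\mathfrak t$, where $\mathfrak t$ is the Lie algebra of a maximal torus, and $\mathfrak t$ can be simultaneously diagonalized. Since $X$ is connected, $u$ takes values in a single orbit. So $u=u_{\sigma,h}$ for a flag $\sigma$, which is admissible by Lemma 2(a). ∎

## 5. Necessity and uniqueness

Suppose $m(h)=0$. For an admissible flag $\sigma$ and $u=u_{\sigma,h}$, Lemma 2(a) gives

$$
2\pi\delta(\sigma)=\int_0^\infty\|e^{tu/2}\cdot Du\|^2dt\ \ge\ 0 .
$$

If $\delta(\sigma)=0$, then $Du=0$, and $\sigma$ splits by Lemma 2(b). So the pair is $\alpha$-polystable.

Suppose that also $m(he^s)=0$. Integrating (3) with $u=s$ and $T=1$ gives $Ds=0$. Hence $e^{-s/2}$ is an automorphism of $(E,\varphi)$ carrying $h$ to $he^s$.

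Moreover $w_h(s)=0$. By Lemmas 3 and 2, $s=u_{\sigma,h}$ for an admissible flag of weight zero. If the pair is $\alpha$-stable, the type $\gamma$ of this flag lies in $\mathfrak z_0$, and $s$ is the constant $\gamma$. This proves part 2 of the theorem.

## 6. The a priori estimate

Fix any metric $h$, and consider the following equation for an $h$-Hermitian section $s$:

$$
m(he^s)+\varepsilon s=0. \tag{5}
$$

**Proposition 4.** *If $(E,\varphi)$ is $\alpha$-polystable, there is a constant $R$ such that $\sup|s|\le R$ for every $\varepsilon>0$ and every smooth solution $s$ of (5).*

*Proof.* Otherwise there are solutions $s_j$, with parameters $\varepsilon_j>0$, such that $1\le\ell_j:=\sup|s_j|\to\infty$. Put $u_j=s_j/\ell_j$.

*Step 1: a nonzero limit of weight at most zero.* By (3) and (5),

$$
\langle m(h),u_j\rangle+\frac{\ell_j}4\Delta|u_j|^2+\int_0^{\ell_j}|e^{tu_j/2}\cdot Du_j|^2dt=-\varepsilon_j\ell_j|u_j|^2\le0 .
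$$

In particular $\Delta|u_j|^2\le C/\ell_j$. Since $\sup|u_j|=1$, (A1) shows that $\liminf\|u_j\|>0$. Integrating over $X$ gives

$$
\int_X\langle m(h),u_j\rangle+\int_0^{\ell_j}\|e^{tu_j/2}\cdot Du_j\|^2dt\le0. \tag{6}
$$

Because $|u_j|\le1$, the range $0\le t\le1$ in (6) bounds $\|\bar\partial u_j\|$. As $u_j$ is Hermitian, it also bounds $\|\nabla u_j\|$. Pass to a subsequence converging weakly in $W^{1,2}$, strongly in $L^2$, and almost everywhere. The limit $u$ is $h$-Hermitian, bounded and nonzero.

For fixed $t$, the self-adjoint endomorphisms $e^{tu_j/2}$ are uniformly bounded and converge almost everywhere. Hence $e^{tu_j/2}\cdot Du_j$ converges weakly in $L^2$ to $e^{tu/2}\cdot Du$. Weak lower semicontinuity of the norm and Fatou's lemma in $t$ turn (6) into
$$w_h(u)\le0.$$
By Lemmas 3 and 2, $u=u_{\sigma,h}$ for an admissible flag $\sigma$ of type $\gamma\ne0$ with $\delta(\sigma)\le0$.

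*Step 2: orthogonality.* By polystability, $\delta(\sigma)=0$ and $\sigma$ splits. By Lemma 2, there is a metric $h'$ such that $\xi=u_{\sigma,h'}$ satisfies $D\xi=0$, and

$$
\int_X\langle m(h'),\xi\rangle=w_{h'}(\xi)=2\pi\delta(\sigma)=0 .
$$

By (2), the same integral vanishes for every metric. For the metric $he^{s_j}$, equation (5) turns this into

$$
0=\int_X\langle m(he^{s_j}),\xi\rangle=-\varepsilon_j\ell_j\int_X\langle u_j,\xi\rangle .
$$

Thus $\int_X\langle u_j,\xi\rangle=0$ for all $j$, and so $\int_X\langle u,\xi\rangle=0$. But (4) says that $\langle u,\xi\rangle=|\gamma|^2>0$ everywhere. This is a contradiction. ∎

## 7. Existence

Assume that $(E,\varphi)$ is $\alpha$-polystable.

**A starting point.** Take any metric $h_1$, and put $s_1=-m(h_1)$ and $h=h_1e^{-s_1}$. Then $s_1$ is $h$-Hermitian and $he^{s_1}=h_1$. So $s_1$ solves (5) with $\varepsilon=1$. We keep this $h$ from now on.

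**Bounds on all derivatives.** Let $s$ be a smooth solution of (5) with $0<\varepsilon\le1$. All bounds below are independent of $s$ and $\varepsilon$.

Proposition 4 bounds $s$ in $C^0$. Integrating (3) with $u=s$ and $T=1$ then bounds $\|\nabla s\|$. So, with $k=e^s$, the $(1,0)$-form $\theta=k^{-1}\partial_hk$ is bounded in $L^2$. Equation (5) and the definition of $\theta$ give

$$
i\Lambda\bar\partial\theta=\alpha-i\Lambda F_h-\nu_{he^s}-\varepsilon s,\qquad \nabla k=k\theta+\theta^*k. \tag{7}
$$

The right side of the first equation depends smoothly on $s$ and contains no derivative of $s$. On a curve, $\Lambda\bar\partial\theta$ determines $\bar\partial\theta$. By (A3), a $C^r$ bound on $s$ therefore gives a $C^r$ bound on $\theta$. The second equation then gives a $C^{r+1}$ bound on $k$, and so on $s=\log k$.

By induction, $s$ is bounded in every $C^r$. The same induction shows that every $C^2$ solution of (5) is smooth.

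**Openness.** Let $s$ solve (5) for some $\varepsilon>0$. We claim that (5) is solvable for all nearby parameters. Consider

$$
\Phi(s,\varepsilon)=e^{s/2}\cdot\big(m(he^s)+\varepsilon s\big).
$$

The factor $e^{s/2}$ carries $he^s$-Hermitian sections to $h$-Hermitian ones. So $\Phi(\cdot,\varepsilon)$ is a smooth family of maps from $h$-Hermitian sections of class $C^{2,1/2}$ to those of class $C^{0,1/2}$. At a solution, its derivative in the direction $\dot s$ is $e^{s/2}\cdot(\dot m+\varepsilon\dot s)$.

By the formula for the derivative of the exponential map, the corresponding section $\eta=k^{-1}\dot k$ is $\int_0^1e^{-ts}\cdot\dot s\,dt$. Hence

$$
\langle\dot s,\eta\rangle=\int_0^1|e^{-ts/2}\cdot\dot s|^2dt>0\quad\text{wherever }\dot s\ne0 .
$$

In particular, $\dot s\mapsto\eta$ is an isomorphism from the bundle of $h$-Hermitian elements to that of $he^s$-Hermitian elements.

The operator $\eta\mapsto\dot m+\varepsilon\dot s$ acts on sections of the latter bundle. Its leading term $i\Lambda\bar\partial\partial_{he^s}\eta$ has the symbol of $\frac12\nabla^*\nabla$, so it has index zero by (A4). It is injective, because (1) gives

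$$
\int_X\langle\dot m+\varepsilon\dot s,\eta\rangle=\|D\eta\|_{he^s}^2+\varepsilon\int_X\langle\dot s,\eta\rangle>0\qquad\text{for }\dot s\not\equiv0 .
$$

So the derivative of $\Phi$ is invertible, and the implicit function theorem proves the claim.

**Conclusion.** Let $\varepsilon_*$ be the infimum of the $\varepsilon\in(0,1]$ for which (5) has a smooth solution. The uniform bounds and the Arzelà–Ascoli theorem give a smooth solution $s$ at $\varepsilon_*$. Openness rules out $\varepsilon_*>0$. Hence $\varepsilon_*=0$ and $m(he^s)=0$. This completes the proof of the theorem. ∎

**Higgs bundles.** Let $\mathfrak h\oplus\mathfrak m$ be the Cartan decomposition for a connected real semisimple group with maximal compact subgroup $H$. Take $L=K_X$ and $\alpha=0$, let $\langle\,,\rangle$ be the Killing form of $(\mathfrak h\oplus\mathfrak m)^{\mathbb C}$, and give $B=\mathfrak m^{\mathbb C}$ the Hermitian product $-2\langle v,\tau v'\rangle$, where $\tau$ is the compact conjugation. Then $m(h)=0$ is Hitchin's equation $F_h-[\varphi,\tau_h(\varphi)]=0$, and the theorem gives the correspondence for polystable Higgs bundles [GGM, Theorem 3.21].
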